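\documentclass{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\def\Q{\mathbb{Q}}\def\Z{\mathbb{Z}}\def\F{\mathbb{F}}\def\A{\mathbb{A}}
\def\cS{\mathcal{S}}\def\cV{\mathcal{V}}\def\cE{\mathcal{E}}
\def\Alt{\mathfrak{A}}\def\Sym{\mathfrak{S}}\def\fa{\mathfrak{a}}\def\one{\mathbf{1}}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Cor}{Cor}\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}\DeclareMathOperator{\AGL}{AGL}

\begin{document}

\title[The range of Tamagawa numbers of CM tori]{The range of Tamagawa numbers of CM tori of prescribed degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
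\subjclass[2020]{11E72, 11R32, 14K22, 20B05.}
\keywords{CM algebraic tori, Tamagawa numbers, CM types.}

\begin{abstract}
Liang, Oki, Yang and Yu proved that every power of $2$ is the Tamagawa number of a CM torus. We study which powers occur when the degree is prescribed. For almost all $g$, the Tamagawa numbers attached to CM fields of degree $2g$ with solvable Galois closure are exactly the numbers $2^n$ with $1-2^a\le n\le \min(a,1)$, where $2^a\,\|\,g$. We prove the corresponding statement for CM algebras. Without any solvability assumption, we determine the exact range for explicit infinite families of degrees and for a positive proportion of all degrees. We also show that the Tamagawa numbers are bounded away from $0$ outside a set of degrees of arbitrarily small density. For odd $g$ every value $1,1/2,1/4,\dots$ occurs, and $g=15$ is the first case with a value other than $1$; this answers a question of the same authors.
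\end{abstract}

\maketitle

\section{Introduction}

Ono \cite{ono} expressed the Tamagawa number of an algebraic torus over a number field as a quotient of the orders of two cohomology groups. He conjectured that every positive rational number arises in this way, and Katayama \cite{katayama} proved this.

This article concerns the tori of complex multiplication. Let $K=\prod_{i=1}^r K_i$ be a CM algebra, with totally real part $K^+=\prod_i K_i^+$. Put $g_i=[K_i^+:\Q]$ and $g=\sum_i g_i$. The associated \emph{CM torus} is the $(g+1)$-dimensional torus
\[ T=\{x\in R_{K/\Q}\mathbb{G}_{\rm m} : \Nm_{K/K^+}(x)\in \mathbb{G}_{\rm m}\}, \]
and we write $\tau(K)$ for its Tamagawa number. This number is a power of $2$. It enters the formulas of Achter, Altu\u{g}, Garcia and Gordon \cite{aagg} and of Guo, Sheu and Yu \cite{gsy} for numbers of polarized abelian varieties.

Li and R\"ud \cite[Appendix]{aagg} showed that $\tau(K)=1$ if $K$ is a Galois CM field and $g$ is odd. R\"ud \cite{rued} showed that a CM field has $\tau(K)\in\{1,2\}$ if $g=2$ and $\tau(K)=1$ if $g=3$, computed many further cases, and raised the problem of lower bounds. Liang, Oki, Yang and Yu \cite[Theorem 1.3]{loyy} (see also \cite{oki}) proved that every power of $2$ equals $\tau(K)$ for some CM algebra $K$. They obtain $2^{-n}$ from a product of $n$ fields with Galois group $Q_8$. They also ask, at the end of \cite[Section 7]{loyy}, whether $\tau(K)=1$ for every CM field with $g$ odd.

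Our aim is to replace this existence theorem by a description of the values that occur for given degrees. We write $m_{(p)}$ for the largest power of a prime $p$ dividing $m$. We call $m=2^au$, with $u$ odd, \emph{admissible} if $u$ has at least $a$ prime factors, counted with multiplicity. The admissible integers have density $1$. We call $K$ \emph{solvable} if the Galois closure of every $K_i$ is solvable over $\Q$.

\begin{thm}\label{I.1}
Let $g_1,\dots,g_r$ be admissible. Put $\varepsilon=0$ if all $g_i$ are even, and $\varepsilon=1$ otherwise. There is a solvable CM algebra $K=\prod_{i=1}^rK_i$ with $[K_i:\Q]=2g_i$ and $\tau(K)=2^n$ if and only if
\[ r-\sum_{i=1}^r (g_i)_{(2)}\ \le\ n\ \le\ r-\varepsilon. \]
These inequalities are necessary also when the $g_i$ are not admissible.
\end{thm}

We now drop solvability. Let $\cV(g)$ be the set of integers $n$ such that $\tau(K)=2^n$ for some CM \emph{field} $K$ of degree $2g$. For $a,b\ge 0$ put
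\[ I(a,b):=\{n\in\Z : 1-2^a3^b\le n\le \min(a,1)\}. \]

\begin{thm}\label{I.2}
{\rm (1)} For every CM algebra $K$ and every odd prime $p$,
\[ \log_2\tau(K)\ \ge\ r-\sum_{i=1}^r g_i/(g_i)_{(p)}. \]

{\rm (2)} If $g/15^b$ is an admissible integer and $g_{(2)}=2^a$, then $\cV(g)\supset I(a,b)$.

{\rm (3)} For every odd prime $p$ we have
\[ \cV(2^ap^c)=I(a,0)\quad (c\ge a),\qquad \cV(2^a3^b5^c)=I(a,b)\quad (c\ge a+b). \]
\end{thm}

In particular the bound in (1) is sharp for every $p$. The two theorems answer the question of \cite{loyy}.

\begin{cor}
Let $K$ be a CM field with $g$ odd. If $K$ is solvable or $g$ is a prime power, and so in particular if $g<15$, then $\tau(K)=1$. For $g=15^b$, the values taken by $\tau(K)$ are exactly the $2^{-n}$ with $0\le n<3^b$.
\end{cor}

The next result describes a typical degree.

\begin{thm}\label{I.4}
{\rm (1)} For all $a,b\ge0$, the set of $g$ with $\cV(g)=I(a,b)$ has positive lower density.

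{\rm (2)} For every $\eta>0$ there is an $N$ such that, for all $g$ outside a set of upper density less than $\eta$, every CM field of degree $2g$ satisfies $\tau(K)>2^{-N}$.
\end{thm}

Finally we prescribe only the dimension of the torus. The construction of \cite{loyy} turns out to be optimal among products of Galois fields, but not in general.

\begin{thm}\label{I.5}
{\rm (1)} There is a product $K$ of Galois CM fields with $[K:\Q]=2g$ and $\tau(K)=2^n$ if and only if $-g/4\le n\le g-1$.

{\rm (2)} If $n\ge0$ and $g\ge (8n+32)/3$, there is a CM algebra $K$ with $[K:\Q]=2g$ and $\tau(K)=2^{-n}$.
\end{thm}

Here is an outline of the proofs. One has $\tau(K)=2^r/|\cS|$, where $\cS$ is a group of quadratic characters that vanish on the stabilizer of every CM type. A subgroup of odd order of the Galois group with few orbits fixes few CM types, and the Frattini argument turns this into an upper bound for $|\cS|$. To attain the bound we find two permutation groups, one with $g$ twice an odd number and one with $g=15$. They can be combined by a tensor product, under which $\dim\cS$ is multiplicative. We realize the resulting groups over $\Q$ using Shafarevich's theorem and a construction of Mestre \cite{mestre}.

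Only Theorem~\ref{I.4} depends on the classification of finite simple groups. It rests on the scarcity of degrees of primitive groups, discovered by Cameron, Neumann and Teague \cite{cnt} (see also \cite{hps}). The form of its second statement follows a theorem of Bourdon, Clark and Pollack \cite{bcp} on the torsion of CM elliptic curves. We do not determine $\cV(g)$ for every $g$; for instance, large powers of $2$ are not covered. Nor do we know whether the constant $8/3$ is optimal.

Section~\ref{sec:P} describes the group $\cS$, and Section~\ref{sec:L} proves the lower bounds for $\tau(K)$. The groups are constructed in Section~\ref{sec:G} and realized in Section~\ref{sec:R}, where Theorems~\ref{I.1}, \ref{I.2} and \ref{I.4} are proved. Section~\ref{sec:D} proves Theorem~\ref{I.5}.

\section{Preliminaries and known results}\label{sec:P}

\subsection{The global norm index}
By \cite[Theorem 1.1]{gsy} (see also \cite[Section 2.3]{loyy}),
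\begin{equation}\label{eq:gsy}
\tau(K)=2^r/n_K,\qquad n_K=[\A^\times:\Q^\times\Nm(T(\A))].
\end{equation}
Let $L\subset\mathbb C$ be a finite Galois extension of $\Q$ that splits $K$, with group $G$. Put $Y=\Hom(K,L)$ and $X=\Hom(K^+,L)$. Complex conjugation acts on $Y$ as a fixed-point-free involution $\iota$ that commutes with $G$, and $X=Y/\langle\iota\rangle$.

For a subgroup $D\subset G$ and a $D$-orbit $O\subset X$, let $s_O\in\Hom(D,\F_2)$ be the signature of the action of $D$ on the preimage of $O$ in $Y$. Let $\cS$ be the group of those $\chi\in\Hom(G,\F_2)$ whose restriction to every decomposition group $D$ lies in the span of the characters $s_O$ of $D$. The following is a form of \cite[Theorem 1.1(3)]{loyy}.

\begin{lemma}\label{lm:selmer}
We have $\tau(K)=2^r/|\cS|$.
\end{lemma}

\begin{proof}
The group $\Nm(T(\A))$ is open and contains all squares. By class field theory, $n_K$ is the number of $c\in\Q^\times/\Q^{\times2}$ that are orthogonal to $\Nm(T(\Q_v))$ under the Hilbert symbol at every place $v$.

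Write $K=K^+(\sqrt\theta)$. An element $x\in\Q_v^\times$ lies in $\Nm(T(\Q_v))$ if and only if $(x,\theta)_w=1$ for all places $w\mid v$ of $K^+$. Now $(x,\theta)_w=(x,\theta_w)_v$, where $\theta_w=\Nm_{K_w^+/\Q_v}\theta$. So the condition on $c$ at $v$ is that it lie in the span of the $\theta_w$ in $\Q_v^\times/\Q_v^{\times2}$.

The places $w$ correspond to the orbits $O$ of a decomposition group at $v$. A square root of $\theta_w$ is $\prod_y y(\sqrt\theta)$, where $y$ runs over one lift of each point of $O$. Hence the Kummer character of $\theta_w$ is $s_O$. Finally, the condition makes $c$ a square at every prime that splits completely in $L$, so $\sqrt c\in L$. Thus $n_K=|\cS|$.
\end{proof}

\subsection{Split elements}
Let $Y$ be any finite set with a fixed-point-free involution $\iota$. A \emph{CM type} is a subset $\Phi$ with $Y=\Phi\sqcup\iota\Phi$. An element $\sigma$ acting on $Y$ and commuting with $\iota$ is \emph{split} if it stabilizes a CM type. Such elements appear, for Galois CM fields, in an argument of Xue \cite[Section 6.5]{loyy}.

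The preimage of a $\langle\sigma\rangle$-orbit $O\subset X$ is either one cycle of even length or two cycles exchanged by $\iota$. Hence $\sigma$ is split if and only if $s_O(\sigma)=0$ for all these orbits.

\begin{lemma}\label{lm:split}
{\rm (1)} Every $\chi\in\cS$ vanishes on all split elements of $G$.

{\rm (2)} Suppose that every decomposition group acts trivially on $X$ or has cyclic Sylow $2$-subgroups. Then every $\chi\in\Hom(G,\F_2)$ that vanishes on all split $2$-elements lies in $\cS$.

{\rm (3)} If some $g_i$ is odd, then $\cS\neq0$.
\end{lemma}

\begin{proof}
(1) By Chebotarev's theorem, every cyclic subgroup is a decomposition group.

(2) Let $D$ be a decomposition group. If $D$ acts trivially on $X$, the common kernel of the $s_O$ acts trivially on $Y$. So $\chi$ vanishes on this kernel, and $\chi|_D$ is in the span of the $s_O$.

Otherwise let $P=\langle\sigma\rangle$ be a Sylow $2$-subgroup of $D$. Then $\chi|_D=\Cor_P^D(\chi|_P)$, so we may assume $\chi(\sigma)\ne0$. In that case $\sigma$ is not split, so $\chi|_P=s_{Px}$ for some $x\in X$. Let $\psi\colon D_x\to\F_2$ describe the action of the stabilizer of $x$ on the fibre over $x$. By the definition of the transfer, $s_{Dx}=\Cor_{D_x}^D\psi$ and $s_{Px}=\Cor_{P_x}^P(\psi|_{P_x})$. Therefore $\chi|_D=\Cor_{P_x}^D(\psi|_{P_x})=[D_x:P_x]\,s_{Dx}$.

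(3) The signature of the action on $\Hom(K_i,L)$ lies in $\cS$. Its value at complex conjugation is $g_i \bmod 2$.
\end{proof}

\section{Lower bounds for Tamagawa numbers}\label{sec:L}

Let $G_0$ be the common kernel of the characters in $\cS$. Then $G/G_0$ is a $2$-group of order $|\cS|$.

We use P.~Hall's theorem: a finite solvable group has Hall $2'$-subgroups, they are conjugate, and every subgroup of odd order lies in one of them. Note also that in a transitive group of degree $e$, the orbits of a Sylow $p$-subgroup have length divisible by $e_{(p)}$, and those of a Hall $2'$-subgroup have length divisible by $e/e_{(2)}$.

\subsection{Subgroups of odd order}

\begin{lemma}\label{lm:frattini}
If $Q\subset G$ has odd order and $G=G_0N_G(Q)$, then $\dim\cS\le|Q\backslash X|$.
\end{lemma}

\begin{proof}
The $Q$-orbits on $Y$ have odd length, so none of them is stable under $\iota$. Hence $Q$ stabilizes exactly $2^{|Q\backslash X|}$ CM types. The group $N_G(Q)$ permutes these types, and the stabilizer of each lies in $G_0$ by Lemma~\ref{lm:split}(1). Thus $|\cS|=[N_G(Q):N_G(Q)\cap G_0]\le 2^{|Q\backslash X|}$.
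\end{proof}

\begin{prop}\label{prop:bound}
For every odd prime $p$ we have $\dim\cS\le\sum_i g_i/(g_i)_{(p)}$. If $G$ is solvable, then $\dim\cS\le\sum_i(g_i)_{(2)}$.
\end{prop}

\begin{proof}
Let $Q$ be a Sylow $p$-subgroup of $G$ in the first case, and a Hall $2'$-subgroup in the second. Then $Q\subset G_0$, and the Frattini argument gives $G=G_0N_G(Q)$. Apply Lemma~\ref{lm:frattini}.
\end{proof}

In the rest of this section $K$ is a field. Let $1=N_0\subset\dots\subset N_s=G_0$ be part of a chief series of $G$, and put $F_j=N_j/N_{j-1}$. The orbits of $F_j$ on $N_{j-1}\backslash X$ have a common length $e_j$, and $g=|G_0\backslash X|\prod_je_j$.

\begin{lemma}\label{lm:series}
For each $j$, let $R_j\subset F_j$ be a solvable subgroup of odd order whose conjugacy class is stable under $\Aut(F_j)$. Suppose that $R_j$ has at most $t_j$ orbits in each $F_j$-orbit on $N_{j-1}\backslash X$. Then $\dim\cS\le|G_0\backslash X|\prod_jt_j$.
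\end{lemma}

\begin{proof}
Let $\tilde R_j\subset N_j$ be the preimage of $R_j$. We construct subgroups $G=H_s\supset\dots\supset H_0$ such that $H_j\supset N_j$, the group $H_j/N_j$ is solvable, $H_{j-1}N_j=H_j$, and $H_{j-1}\supset\tilde R_j$.

Given $H_j$, choose $H_{j-1}$ minimal among the subgroups $H\subset H_j$ with $\tilde R_j\trianglelefteq H$ and $HN_j=H_j$. The normalizer of $\tilde R_j$ in $H_j$ is such a subgroup, by the Frattini argument. By minimality, $(H_{j-1}\cap N_j)/\tilde R_j$ lies in the Frattini subgroup of $H_{j-1}/\tilde R_j$, so it is nilpotent. Hence $H_{j-1}/N_{j-1}$ is solvable.

The group $H=H_0$ is solvable and satisfies $HN_j=H_j$ for all $j$. In particular $HG_0=G$, and $(H\cap N_j)N_{j-1}=H_{j-1}\cap N_j$ contains $\tilde R_j$. Let $Q$ be a Hall $2'$-subgroup of $H$. Then $H=(H\cap G_0)N_H(Q)$, so Lemma~\ref{lm:frattini} applies to $Q$.

The group $Q\cap N_j$ is a Hall $2'$-subgroup of $H\cap N_j$, so its image in $F_j$ contains a conjugate of $R_j$. It therefore has at most $t_j$ orbits on the set of $N_{j-1}$-orbits inside a given $N_j$-orbit. By induction on $j$, it has at most $t_1\cdots t_j$ orbits in each $N_j$-orbit on $X$. The case $j=s$ proves the lemma.
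\end{proof}

\subsection{Exceptional degrees}
Let $S$ be a nonabelian finite simple group and $H$ a maximal subgroup. Call $(S,H)$ \emph{standard} if it is isomorphic to the pair of alternating groups $(\Alt_n,\Alt_{n-1})$, or to $\PSL_2(\F_\ell)$ with a Borel subgroup, where $\ell$ is prime. Let $\cE$ consist of the indices $[S:H]$ of all non-standard pairs, together with the numbers $n(n-1)$ for $n\ge2$.

\begin{lemma}\label{lm:E}
The series $\sum_{e\in\cE}1/e$ converges.
\end{lemma}

\begin{proof}
Liebeck, Martin and Shalev \cite{lms} proved that for fixed $s>1$, the sum $\sum_H[S:H]^{-s}$ over all maximal subgroups of $S$ tends to $0$ as $|S|\to\infty$. A maximal subgroup of index $e$ has $e$ conjugates. Taking $s=5/4$, we see that the sum of $e^{-1/4}$ over the indices of maximal subgroups of $S$ is bounded independently of $S$. So $S$ contributes $O(m(S)^{-3/4})$ to our series, where $m(S)$ is its least non-standard index.

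Apart from finitely many groups, there are four cases.
\begin{itemize}
\item For $S=\Alt_n$, we have $m(S)\ge\binom n2$ by \cite[Theorem 5.2A]{dm}.
\item For $S=\PSL_2(\F_\ell)$ with $\ell$ prime, Dickson's list of subgroups gives $m(S)\ge\binom\ell2$.
\item For $S=\PSL_2(\F_q)$ with $q$ a proper prime power, $m(S)>q$.
\item For the other groups of Lie type over $\F_q$, of untwisted rank $k\ge2$, we have $m(S)\ge cq^k$ with an absolute constant $c>0$. There are boundedly many such groups for each $(k,q)$.
\end{itemize}
The last two bounds follow from the known minimal permutation degrees \cite[Table 4]{gmps}. In each case $\sum_S m(S)^{-3/4}$ converges.
\end{proof}

\begin{prop}\label{prop:smooth}
Let $B\ge5$ and let $p$ be an odd prime. Let $\varphi(m)$ be the largest divisor of $m$ whose prime factors are at most $B$ and different from $p$. If no element of $\cE$ greater than $B$ divides $g$, then every CM field of degree $2g$ satisfies $\dim\cS\le\varphi(g)$.
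\end{prop}

\begin{proof}
The function $\varphi$ is completely multiplicative, and $|G_0\backslash X|$ is a power of $2$. So it suffices to choose the groups $R_j$ of Lemma~\ref{lm:series} with $t_j\le\varphi(e_j)$. We drop the index $j$.

If $|F|$ has no prime factor greater than $B$, let $R$ be a Sylow $p$-subgroup. Then $t\le e/e_{(p)}=\varphi(e)$. If $F$ is abelian of prime exponent greater than $B$, take $R=F$ and $t=1$.

In the remaining case $F=S_1\times\dots\times S_k$, where each $S_i$ is isomorphic to a nonabelian simple group $S$ whose order has a prime factor greater than $B$. Let $F/J$ be an orbit, and put $J_i=J\cap S_i$. Then $[S_i:J_i]$ divides $e$, and hence $g$.

If $J_i\ne S_i$, choose a maximal subgroup $P_i\supset J_i$ of $S_i$, of index $n$. Since $S$ embeds in $\Sym_n$, we have $n>B$. As $n\mid g$, the pair $(S_i,P_i)$ is standard. Moreover $n(n-1)\nmid g$. If $S$ occurs in no standard pair, it follows that $e=1$, and we take $R=1$. Otherwise exactly one of the following cases holds. In each we take $R=R_S^k$, where the conjugacy class of $R_S\subset S$ is stable under $\Aut(S)$, and we show that $t\le e_{(2)}\le\varphi(e)$.

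\textbf{Case 1. $S=\Alt_n$ with $n\ge7$.} Suppose that $J_i$ is a proper subgroup of $P_i\cong\Alt_{n-1}$. Then $J_i$ lies in a maximal subgroup of $P_i$ of some index $n'\ge n-1$, and $nn'\mid g$. We have excluded $n'=n-1$. If $n'\ge n$, then $n'\in\cE$ and $n'>B$, which is also impossible. So each $J_i$ is $S_i$ or a point stabilizer. These subgroups are self-normalizing in $S_i$ and are normalized by $J$, so $J=\prod_iJ_i$.

Write $n=p_1\cdots p_m$ as a product of primes. The iterated wreath product of the groups $\AGL_1(\F_{p_i})$ is a solvable transitive subgroup of $\Sym_n$ containing an odd permutation. Let $R_S$ be one of its Hall $2'$-subgroups. By the Frattini argument, an odd permutation normalizes $R_S$. So the class of $R_S$ in $S$ is stable under $\Aut(S)=\Sym_n$. Since $R_S$ has at most $n_{(2)}$ orbits on $n$ points, $t\le e_{(2)}$.

\textbf{Case 2. $S=\PSL_2(\F_\ell)$ with $\ell\ge7$ prime.} Let $R_S$ be the normal Hall $2'$-subgroup of a Borel subgroup. The factors with $J_i=S_i$ act trivially on $F/J$, so we may assume there are none. Since $\ell(\ell+1)\nmid g$, the group $J_i$ contains the Sylow $\ell$-subgroup $U_i$ of $P_i$. As $J$ normalizes each $U_i$, we get $U\subset J\subset P$, where $U=\prod_iU_i$ and $P=\prod_iP_i$.

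By the Bruhat decomposition, $F$ is the union of $2^k$ double cosets $PwP=PwU=PwJ$. So $P$ has $2^k$ orbits on $F/J$, and the length of each is $[P:J]$ times a power of $\ell$. After conjugation, $R$ is a normal subgroup of $P$ of $2$-power index. Hence $t\le2^k[P:J]_{(2)}\le e_{(2)}$, because $e=(\ell+1)^k[P:J]$.
\end{proof}

\section{A family of permutation groups}\label{sec:G}

\subsection{The factors}
Let $g=2^a15^bu$, where $u$ is odd and $2^au$ is admissible. Write $u=n_0n_1\cdots n_a$ with $n_j\ge3$ for $j\ge1$. For $0\le j\le a+b$ we define the following data:
\begin{itemize}
\item a group $\Delta_j$ acting on a set $Y_j$, commuting with a fixed-point-free involution $\iota_j$ and transitive on $X_j=Y_j/\langle\iota_j\rangle$;
\item a $\Delta_j$-submodule $M_j$ of the space $U_j$ of functions $X_j\to\F_2$, containing the constant function $\one$;
\item a surjective $\Delta_j$-invariant linear map $\pi_j\colon M_j\to V_j$ with $\pi_j(\one)\ne0$.
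\end{itemize}

\smallskip
(0) For $j=0$, the group $\Delta_0=\Z/n_0\Z$ acts by translation on $X_0=\Z/n_0\Z$, and $Y_0=X_0\times\F_2$. We take $M_0=V_0=\F_2\one$ and $\pi_0=\mathrm{id}$.

\smallskip
(I) For $1\le j\le a$, put $n=n_j$, $Y_j=\Z/n\Z\times\Z/4\Z$ and $\iota_j(i,z)=(i,z+2)$. Thus $X_j=\Z/n\Z\times\F_2$. Let
\[ E_j=\Big\{(t_i)\in(\Z/4\Z)^{\Z/n\Z} : \sum_it_i=0\Big\},\qquad \Delta_j=E_j\rtimes\Z/n\Z. \]
Here $t\in E_j$ acts by $(i,z)\mapsto(i,z+t_i)$, and $\Z/n\Z$ translates the first coordinate. Let $M_j$ consist of the functions $f(i,z)=\alpha z+\beta_i$ with $\alpha,\beta_i\in\F_2$, and put $\pi_j(f)=(\alpha,\sum_i\beta_i)\in V_j=\F_2^2$. This map is invariant, because $t$ replaces $\beta_i$ by $\beta_i+\alpha t_i$.

\smallskip
(II) For $j>a$, the group $\Delta_j=\SL_2(\F_4)\cong\Alt_5$ acts on $X_j=\F_4^2\setminus\{0\}$, and on $Y_j=X_j\times\F_2$ through the first factor. Let $M_j$ consist of the functions $f=c+q+q^2$, where $c\in\F_2$ and $q(x,y)=\alpha x^2+\beta xy+\gamma y^2$ is a quadratic form over $\F_4$. Put $\pi_j(f)=(c,\beta)\in V_j=\F_2\oplus\F_4$.

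\begin{lemma}\label{lm:A5}
In case {\rm (II)} the map $\pi_j$ is well defined and invariant. For every involution $\delta\in\SL_2(\F_4)$, it extends to a $\delta$-invariant linear map $U_j\to V_j$.
\end{lemma}

\begin{proof}
For $f\in U_j$, put $\hat f(v)=\sum_{\lambda\in\F_4^\times}\lambda f(\lambda v)\in\F_4$ and
\[ \tilde\pi(f)=\Big(\sum_{v\in X_j}f(v),\ \hat f(1,0)+\hat f(0,1)+\hat f(1,1)\Big). \]
If $f=c+q+q^2$, then $f(\lambda v)=c+\lambda^2q(v)+\lambda q(v)^2$. This gives $\hat f=q$ and $\sum_vf(v)=c$, so $\tilde\pi(f)=(c,\beta)$. Thus $\pi_j$ is well defined. It is invariant because the polar form of $q$ is $\beta\det$.

The map $\tilde\pi$ is invariant under the involution $(x,y)\mapsto(y,x)$. Since all involutions of $\SL_2(\F_4)$ are conjugate, the lemma follows.
\end{proof}

In the three cases $\dim V_j$ is $1$, $2$ and $3$. This is also the number of orbits on $X_j$ of a cyclic subgroup $Q_j\subset\Delta_j$ of order $n_0$, $n_j$ and $5$, respectively. Moreover $\Hom(\Delta_j,\F_2)=0$; in case (I) this holds because $n_j$ is odd, so that $[E_j,Q_j]=E_j$.

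\subsection{Tensor products}
Put $\Delta=\prod_j\Delta_j$, $Q=\prod_jQ_j$ and $X=\prod_jX_j$, so that $|X|=g$. Let $Y$ be the quotient of $\prod_jY_j$ by the group of products of an even number of the $\iota_j$. All $\iota_j$ induce the same involution $\iota$ of $Y$, and $Y/\langle\iota\rangle=X$.

The space of functions $X\to\F_2$ is $U=\bigotimes_jU_j$. A function $f$ acts on $Y$ by applying $\iota^{f(x)}$ to the fibre over $x$. This gives an action of $U\rtimes\Delta$ on $Y$, in which $\one$ acts as $\iota$. Put
\[ M=\bigotimes_jM_j,\qquad V=\bigotimes_jV_j,\qquad \pi=\bigotimes_j\pi_j\colon M\to V. \]
Then $\dim V=2^a3^b=|Q\backslash X|$.

\begin{prop}\label{prop:key}
If $\sigma=f\delta\in M\rtimes\Delta$ is a split $2$-element, then $\pi(f)=0$.
\end{prop}

\begin{proof}
Write $\delta=(\delta_j)$. Then $\delta_0=1$, we have $\delta_j\in E_j$ in case (I), and $\delta_j^2=1$ in case (II). Each $\delta_j$ has a fixed point on $X_j$. In case (II) this holds because $|X_j|$ is odd. In case (I) it holds because an odd number of terms $t_i$ with sum $0$ cannot all be odd.

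Fix $j$ with $1\le j\le a$, and write $\delta_j=(t_i)$. Set all other coordinates of $X$ equal to fixed points. The part of $Y$ above this copy of $X_j$ is a $\sigma$-stable copy of $Y_j$. On it $\sigma$ is split, and acts as $f'\delta_j$ for some $f'\in M_j$. If $f'(i,z)=\alpha z+\beta_i$, this action is
\[ (i,z)\longmapsto\big(i,\ (-1)^\alpha(z+t_i)+2\beta_i\big). \]
The CM types of $\Z/4\Z$ are the sets $\{z,z+1\}$. So the only split maps $z\mapsto\pm z+c$ are the identity and the maps $z\mapsto -z+c$ with $c$ odd. Since some $t_i$ is even, we get $\alpha=0$, and then every $t_i$ is even. Thus $\delta_j$ acts on $Y_j$ as the function $(i,z)\mapsto t_i/2$. This function lies in $\ker\pi_j$, because $\sum_it_i=0$. Hence $\delta_j$ acts on $Y$ as an element of $\ker\pi$.

Absorbing these elements into $f$, we may assume that $\delta_j=1$ for all $j\le a$. Then $\delta$ stabilizes a CM type $\Phi$, since each $\delta_j$ stabilizes one in $Y_j$. The group $U$ permutes the CM types simply transitively. If $\sigma$ stabilizes the type $h\Phi$, with $h\in U$, it follows that $f=h+\delta(h)$.

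Each $\pi_j$ extends to a $\delta_j$-invariant linear map $U_j\to V_j$. This is clear if $\delta_j=1$, and is Lemma~\ref{lm:A5} otherwise. The tensor product of these maps is a $\delta$-invariant extension of $\pi$ to $U$. It vanishes on $h+\delta(h)=f$.
\end{proof}

Now let $g_1,\dots,g_r$ be integers of the above form, with exponents $a_i,b_i$, and put $h=\sum_i2^{a_i}3^{b_i}$. Take the disjoint unions of the corresponding sets $X$ and $Y$, the products of the groups $\Delta$ and $Q$, and the direct sums of $U$, $M$, $V$ and $\pi$. We keep the same letters for the results. Then $\dim V=|Q\backslash X|=h$, and Proposition~\ref{prop:key} still holds.

\begin{cor}\label{cor:group}
For $1\le d\le h$ there is a submodule $M'\subset M$ containing $\one$ with the following properties. The group $\Hom(M'\rtimes\Delta,\F_2)$ has dimension $d$, and its members vanish on all split $2$-elements.
\end{cor}

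\begin{proof}
Choose a $d$-dimensional subspace $W\subset V$ containing $\pi(\one)$, and put $M'=\pi^{-1}(W)$. Taking $Q$-coinvariants is exact, since $|Q|$ is odd. Hence
\[ \dim(\ker\pi)_Q+\dim V=\dim M_Q\le\dim U_Q=h, \]
and so $(\ker\pi)_Q=0$. As $\Hom(\Delta,\F_2)=0$, the characters of $M'\rtimes\Delta$ are exactly the maps $f\delta\mapsto\lambda(\pi(f))$ with $\lambda\in\Hom(W,\F_2)$. Now apply Proposition~\ref{prop:key}.
\end{proof}

\section{Construction of the CM algebras}\label{sec:R}

\subsection{Galois extensions with small decomposition groups}
We call a Galois number field \emph{locally $2$-cyclic} if all its decomposition groups have cyclic Sylow $2$-subgroups.

\begin{lemma}\label{lm:solv}
Every finite solvable group $\Delta$ is the Galois group over $\Q$ of a totally real field whose decomposition groups are all cyclic.
\end{lemma}

\begin{proof}
Without the words ``totally real'', this is a known form of Shafarevich's theorem; see \cite{sonn} and \cite[Proposition 5.5]{fln}. Write $\Delta=F/R$ with $F$ free of finite rank, and let $R^2$ be generated by the squares in $R$. Apply the theorem to the finite solvable group $F/R^2$. It suffices to show that every involution of this group lies in $R/R^2$.

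Let $x\in F\setminus R$ with $x^2\in R$. The group $\langle x,R\rangle$ is free, so its projection onto $\langle x,R\rangle/R=\Z/2\Z$ lifts to a homomorphism to $\Z/4\Z$. The lift kills $R^2$ but not $x^2$.
\end{proof}

\begin{lemma}\label{lm:mestre}
Let $L'$ be a number field and $\Sigma$ a finite set of primes. There is a totally real $\Alt_5$-extension of $\Q$, linearly disjoint from $L'$, in which the primes of $\Sigma$ split completely and all inertia groups have odd order.
\end{lemma}

\begin{proof}
We use an instance of Mestre's construction \cite{mestre}. Put $(r_{-2},\dots,r_2)=(78,-42,73,-42,78)$ and $P=\prod_{i=-2}^2(x-i)$, and define
\[ P_1=P\sum_i\frac{r_i^2}{x-i},\qquad R=P\sum_i\frac{r_i}{x-i}=145x^4-185x^2+292. \]
One checks that $\sum_{j\ne i}r_j/(i-j)=0$ for each $i$. Hence $(R/P)^2=\sum_ir_i^2/(x-i)^2=-(P_1/P)'$, that is, $(P/P_1)'=(R/P_1)^2$. The polynomials $P$ and $P_1$ are coprime, and $R$ is separable. Enlarge $\Sigma$ so that it contains $2,3,5$ and these two properties persist modulo all other primes.

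Consider the monic quintic $P-tP_1$. In characteristic $0$ or $\ell\notin\Sigma$, the formula for $(P/P_1)'$ shows that every multiple root has multiplicity exactly $3$. So the geometric monodromy group is transitive and generated by $3$-cycles, and hence equals $\Alt_5$. The discriminant is therefore a constant times a square in $\Q[t]$. Its value at $t=0$ is a nonzero square, so the Galois group is $\Alt_5$ over both $\Q(t)$ and $L'(t)$.

By Hilbert's irreducibility theorem, we can specialize $t$ to an integer, divisible by a high power of every prime in $\Sigma$, so that the group remains $\Alt_5$ over $\Q$ and over $L'$. The primes in $\Sigma$ then split completely, since $P$ has five distinct rational roots. All roots are real, since $P_1/P$ takes non-real values at non-real points. Modulo $\ell\notin\Sigma$ there are at least two simple roots. So the inertia group fixes two roots, and its order divides $3$.
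\end{proof}

\begin{prop}\label{prop:real}
Let $\Delta$ be the product of a finite solvable group and finitely many copies of $\Alt_5$. Let $M$ be a finite $\F_2[\Delta]$-module and $0\ne\iota\in M^\Delta$. There is a Galois number field with group $M\rtimes\Delta$ and complex conjugation $\iota$, in which every decomposition group lies in $M$ or has cyclic Sylow $2$-subgroups.
\end{prop}

\begin{proof}
Realize the solvable factor by Lemma~\ref{lm:solv}, and let $\Sigma$ be the set of primes ramified in this field. Adjoin fields from Lemma~\ref{lm:mestre} one at a time, to obtain a totally real $\Delta$-extension $L_0$. At the primes in $\Sigma$ the decomposition groups are cyclic, and at all other primes the inertia groups have odd order. So $L_0$ is locally $2$-cyclic.

Let $m$ be $8$ times the product of the primes ramified in $L_0$, and let $M$ be generated by $s$ elements. Choose distinct primes $\ell_1,\dots,\ell_s\nmid m$ that split completely in the ray class field of $L_0$ of modulus $m\infty$. A prime of $L_0$ above $\ell_k$ has a totally positive generator $\beta_k\equiv1\bmod m$. Choose a further prime $\ell_0$ whose Frobenius element in $L_0(\zeta_m)$ is complex conjugation. Then $\ell_0$ splits completely in $L_0$, and $-\ell_0\equiv1\bmod m$. Put
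\[ \tilde L=L_0\big(\sqrt{-\ell_0},\ \sqrt{\delta\beta_k} : \delta\in\Delta,\ 1\le k\le s\big). \]
The valuations of the radicands show that they are independent modulo squares. Hence $\Gal(\tilde L/\Q)=\tilde M\rtimes\Delta$ with $\tilde M=\F_2\oplus\F_2[\Delta]^s$, and complex conjugation generates the summand $\F_2$.

The primes of $L_0$ dividing $m$ split completely in $\tilde L$. So the decomposition groups at the primes dividing $m$ are isomorphic to those of $L_0$. The decomposition groups at $\infty,\ell_0,\dots,\ell_s$ lie in $\tilde M$, and all other primes are unramified. Now choose a surjection $\tilde M\to M$ that sends complex conjugation to $\iota$, and take the corresponding subfield of $\tilde L$.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{prop}\label{prop:exist}
For $1\le i\le r$, suppose that $g_i/15^{b_i}$ is an admissible integer and $(g_i)_{(2)}=2^{a_i}$. Let $\varepsilon$ be as in Theorem~\ref{I.1}, and let $\varepsilon\le d\le\sum_i2^{a_i}3^{b_i}$. Then there is a CM algebra $K=\prod_iK_i$ with $[K_i:\Q]=2g_i$ and $\tau(K)=2^{r-d}$. If all $b_i$ are $0$, it can be chosen solvable.
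\end{prop}

\begin{proof}
Suppose $d\ge1$. Apply Proposition~\ref{prop:real} to the group $G=M'\rtimes\Delta$ of Corollary~\ref{cor:group}, with $\iota=\one$. Let $K$ be the \'etale algebra attached to the $G$-set $Y$, whose orbits have lengths $2g_i$. Complex conjugation is central and has no fixed point on $Y$, so $K$ is a CM algebra. Since $M'$ acts trivially on $X$, Lemma~\ref{lm:split}(2) gives $\cS=\Hom(G,\F_2)$. Thus $\tau(K)=2^{r-d}$. If all $b_i$ are $0$, then $G$ is solvable.

Suppose $d=0$, so that all $g_i$ are even. Let $K_i$ be the compositum of $\Q(\zeta_8)$ and a real cyclic field of degree $g_i/2$ and odd conductor. The elements of $G$ that fix $\sqrt{-1}$ or $\sqrt{-2}$ are split, and they generate $G$. So $\cS=0$ by Lemma~\ref{lm:split}(1); compare \cite[Lemma 4.7]{gsy}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{I.1} and \ref{I.2}]
The bound $\tau(K)\le2^{r-\varepsilon}$ follows from Lemmas~\ref{lm:selmer} and \ref{lm:split}(3). The lower bounds follow from Proposition~\ref{prop:bound}, and the existence statements from Proposition~\ref{prop:exist}. For Theorem~\ref{I.2}(3), combine (1) and (2), using the prime $5$ for the second family.
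\end{proof}

\begin{proof}[Proof of Theorem~\ref{I.4}]
(1) Put $m=2^a15^b$ and $B=\max(5,m)$. Let $\mathcal B$ consist of the primes up to $B$ and the numbers $e/\gcd(e,m)$ with $e\in\cE$ and $e>B$. The members of $\mathcal B$ exceed $1$, and their reciprocals have a finite sum by Lemma~\ref{lm:E}.

By the Heilbronn--Rohrbach inequality \cite[Chapter V]{hr}, the integers divisible by no member of a finite set $\mathcal B'$ have density at least $\prod_{\beta\in\mathcal B'}(1-1/\beta)$. Letting $\mathcal B'$ exhaust $\mathcal B$, we see that the integers $u$ divisible by no member of $\mathcal B$ have positive lower density. Almost all of them have at least $a$ prime factors.

For such $u$, put $g=mu$. Theorem~\ref{I.2}(2) gives $\cV(g)\supset I(a,b)$. No element of $\cE$ greater than $B$ divides $g$. So Proposition~\ref{prop:smooth} with $p=5$ gives $\dim\cS\le2^a3^b$ for all CM fields of degree $2g$. Together with Lemma~\ref{lm:split}(3), this gives $\cV(g)=I(a,b)$.

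(2) Choose $B\ge5$ with $\sum_{e\in\cE,\,e>B}1/e<\eta/2$. Then choose $N$ with $\sum1/m<\eta/2$, where $m$ runs over the integers greater than $N$ with no prime factor greater than $B$. The multiples of these numbers $e$ and $m$ have upper density less than $\eta$. For all other $g$, Proposition~\ref{prop:smooth} gives $\dim\cS\le N$, so $\tau(K)\ge2^{1-N}$.
\end{proof}

\section{CM tori of given dimension}\label{sec:D}

Let $\Delta$ be a finite $2$-group acting on a finite set $Y$ with $r$ orbits. Let $\iota\in\Delta$ be a central involution without fixed points, and suppose that the identity is the only split element. We say that $(\Delta,Y)$ has \emph{type} $(g,n)$ if $|Y|=2g$ and $n=r-\dim\Hom(\Delta,\F_2)$. Types add when we take the product of the groups and the disjoint union of the sets.

\begin{lemma}\label{lm:type}
A pair of type $(g,n)$ comes from a CM algebra of degree $2g$ with $\tau(K)=2^n$.
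\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop:real} with $M=\F_2$, and pass to the quotient $\F_2\times\Delta\to\Delta$, $(c,\delta)\mapsto\iota^c\delta$. This gives a $\Delta$-extension with complex conjugation $\iota$ and cyclic decomposition groups. For the algebra attached to $Y$, Lemma~\ref{lm:split}(2) gives $\cS=\Hom(\Delta,\F_2)$.
\end{proof}

The group $\langle\iota\rangle$ acting on $2k$ points has type $(k,k-1)$, and $Q_8$ acting on itself has type $(4,-1)$. These are the examples of \cite[Section 7]{loyy}. Their products give products of Galois fields.

\begin{lemma}\label{lm:24}
There is a pair of type $(24,-9)$.
\end{lemma}

\begin{proof}
Let $P=\F_2^3$, and let $\fa$ be the augmentation ideal of $U=\F_2[P]$. For $x\in P$ put $\bar x=[x]+[0]$. We identify $\fa/\fa^2$ with $P$ by $\bar x\mapsto x$, and $\fa^2/\fa^3$ with $\bigwedge^2P$ by $\bar x\bar y\mapsto x\wedge y$. The ideal $\fa^3$ is spanned by the constant function $\one$. As in Section~\ref{sec:G}, the group $\fa\rtimes P$ acts on $P\times\F_2$. Writing $y(f)\in P$ for the class of $f\in\fa$, put
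\[ \Delta=\big\{(f_i,x_i)_{i\in\Z/3\Z}\in(\fa\rtimes P)^3 : x_1+x_2+x_3=0,\ y(f_i)=x_{i+1}\text{ for all }i\big\}. \]
This is a group of order $2^{18}$ containing $\iota=(\one,0)_i$. It acts on the union $Y$ of three copies of $P\times\F_2$, transitively on each copy.

Suppose that $(f_i,x_i)_i$ is split. Then $f_i\in\bar x_iU$, so $x_{i+1}\in\{0,x_i\}$ for all $i$. It follows that $x_1=x_2=x_3$. Their sum is $0$, so all $x_i$ vanish, and then all $f_i$ vanish.

The square of $(f_i,x_i)_i$ is $(\bar x_if_i,0)_i$. The class of $\bar x_if_i$ is $x_i\wedge x_{i+1}=x_1\wedge x_2$, independently of $i$. So all squares lie in the group
\[ Z=\{(f_i,0)_i : f_i\in\fa^2,\ f_1\equiv f_2\equiv f_3\bmod\fa^3\}, \]
which has order $2^6$. The squares generate $Z$: the classes $x_1\wedge x_2$ span $\bigwedge^2P$, and commutators with the $i$th copy of $\fa^2$ generate the $i$th copy of $\fa^3$. Hence $\dim\Hom(\Delta,\F_2)=12$, while $r=3$.
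\end{proof}

\begin{proof}[Proof of Theorem~\ref{I.5}]
(2) Write $n=9k+j$ with $0\le j\le8$. Then $24k+4j\le(8n+32)/3\le g$. So $(g,-n)$ is a sum of types $(24,-9)$, $(4,-1)$ and $(1,0)$, and Lemma~\ref{lm:type} applies.

(1) Every $(g,n)$ with $-g/4\le n\le g-1$ is a sum of types $(4,-1)$ and $(k,k-1)$. This proves existence. The bound $\tau(K)\le2^{r-\varepsilon}$ gives $n\le g-1$.

For the lower bound, put $G_i=\Gal(K_i/\Q)$. If $G_i$ is an elementary abelian $2$-group, replace $K_i$ by an imaginary quadratic subfield. By \eqref{eq:gsy}, this increases neither $\tau(K)$ nor $g$. Filtering $G\subset\prod_iG_i$ by the kernels of the successive projections, we find subgroups $N_i\subset G_i$ with
\[ \dim\cS\le\dim\Hom(G,\F_2)\le\sum_id_i,\qquad d_i=\dim\Hom(N_i,\F_2). \]
If $g_i=1$, then $d_i\le1$. Otherwise $2^{d_i}$ is a proper divisor of $2g_i$, so $g_i\ge2^{d_i}\ge4(d_i-1)$. In both cases $d_i-1\le g_i/4$. Summing over $i$ gives $n=r-\dim\cS\ge-g/4$.
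\end{proof}

\end{document}
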